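\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Eb}{\mathrm{E}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}

\title{Minimum Matching of Random Euclidean Points:\\
Near-optimal Solutions Beat the Quadratic Law in Every Dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ random points in a $d$-dimensional cube of volume $n$. Let $\eps(\delta)$ be the least extra length per point, as $n\to\infty$, of a perfect matching that differs from the minimum matching at a proportion $\delta$ of the points. Aldous and Percus (2003) predicted that $\eps(\delta)$ has order $\delta^3$ for $d\ge2$, whereas the same quantity for the minimum spanning tree has order $\delta^2$. We prove that the two problems do scale differently in every dimension $d\ge2$, by showing that $\eps(\delta)=O(\delta^2/\log(1/\delta))$. For $d\ge4$ we prove that $\eps(\delta)\le\delta^{3-6/(d+3)}$ up to a logarithmic factor. Thus the scaling exponent exceeds $2$, and our lower bound for it tends to the predicted value $3$ as $d\to\infty$. The reason is that the optimal matching is critical: a very small displacement of one point rearranges it along an alternating cycle whose size has a heavy tail. We do not prove a lower bound on $\eps(\delta)$.
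\end{abstract}

{\bf Key words.} Alternating cycle, Euclidean minimum matching, near-optimal solutions, Poisson process, probabilistic analysis of algorithms, scaling exponent.

{\bf AMS subject classifications.} 60D05, 90C27, 82B44.

\section{Introduction and Motivation}

\subsection{Near-optimal solutions of Euclidean problems}

In an optimization problem over random data, one can ask for the cheapest solution that differs from the optimum in a proportion $\delta$ of its elements. Aldous and Percus \cite{AP} proposed that the extra cost per element behaves as $\delta^\alpha$, and that the {\em scaling exponent} $\alpha$ sorts problems into a few universality classes. Their proposal has two halves.

(i) {\em The simplest problems have $\alpha=2$.} Aldous, Bordenave and Lelarge proved this for the minimum spanning tree, on the lattice and on random Euclidean points \cite{MST}, and for a problem solved by dynamic programming \cite{DP}. In both papers the near-optimal solutions are built from local changes of bounded size. It is suggested in \cite{DP} that this is what characterizes the exponent $2$.

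(ii) {\em Minimum matching and the traveling salesman problem have $\alpha=3$}, both in the mean-field model and for random points in dimension $d\ge2$. The evidence in \cite{AP} is a numerical solution of cavity equations in the mean-field model, and simulation in dimensions $2$, $3$ and $4$.

This paper concerns the Euclidean part of (ii). As far as we know, it has been open whether any of these Euclidean problems departs from the quadratic law at all. Local changes give only the order $\delta^2$, and there is no cavity recursion in finite dimension with which to study larger ones. We show that minimum matching departs from the quadratic law in every dimension $d\ge2$.

\paragraph{Related work}
For mean-field matching, Aldous \cite{zeta} proved that a positive $\delta$ has a positive cost, and Pagnani, Parisi and Rati\'eville \cite{PPR} also found the exponent $3$ by the cavity method. Low-cost excitations of Euclidean matchings were studied numerically by Houdayer and Martin \cite{HM}. Caracciolo et al.\ \cite{Car} observed in planar simulations, with squared distances as costs, that forbidding one edge produces a cycle whose size has a power-law tail. Propositions \ref{P-loop} and \ref{P-pair} below are rigorous lower bounds of this type. Chatterjee \cite{Ch} used a small random perturbation of the data to produce large low-energy excitations in the Edwards--Anderson spin glass, and section \ref{sec-noise} starts from the same idea. Chatterjee and Ray \cite{CR} study a different notion of stability, under resampling of one input, for several problems including the Euclidean traveling salesman problem.

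Three of our lemmas have relatives elsewhere. Lemma \ref{L-junction} plays the role of Minami's estimate \cite{Min} for random operators. Lemma \ref{L-attach} is a conditional, geometric form of the isolation and winner-gap lemmas \cite{MVV,BV}. Proposition \ref{P-loop} resembles the logarithmic lower bound for the average stretch of a spanning tree of the grid \cite{AKPW}.

\subsection{A heuristic calculation}
\label{sec-heur}

This section is not used in the proofs. Move one point by a small distance $\eta$. The optimal matching either stays the same or changes along one alternating cycle through that point, and flipping this cycle in the original configuration costs at most $2\eta$. Write the mean number of edges changed as $\chi\eta$. If we flip all cycles that cost at most $\lambda$ per edge, and they do not overlap, then $\delta\approx\chi\lambda$ and $\eps\approx\lambda\delta\approx\delta^2/\chi$. So the quadratic law should fail exactly when $\chi=\infty$.

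To estimate the exponent, suppose that cycles with at least $m$ edges occur with probability $\eta/r$, where $r=r(m)$. Cheap cycles meet at points that have three nearly optimal partners, and such points should have density $\eta^2$. Stretches of $m$ edges therefore rarely interfere as long as $m\eta^2\ll\eta/r$. Taking $\eta\approx1/(rm)$ gives
\[ \delta\approx\frac{\eta}{r}\approx\frac1{r^2m},\qquad \eps\approx\frac{\eta}{m}\,\delta\approx\frac1{r^3m^3}. \]
Bounded $r$ would give $\eps\approx\delta^3$. We shall in effect prove that $r$ is at most of order $m$ in all dimensions, and at most about $m^{2/(d-1)}$ when $d\ge4$.

\subsection{Main model and results}

Fix $d\ge2$. For even $n$, put $n$ independent uniform points in the cube $[0,n^{1/d}]^d$. Write $\len(N)$ for the total Euclidean length of a perfect matching $N$, and $M_n$ for the perfect matching of least length. The symmetric difference $N\sd M_n$ is a disjoint union of alternating cycles, so its number of edges $|N\sd M_n|$ is also the number of points whose partner has changed. Define
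\[ \eps_n(\delta):=\min\left\{n^{-1}\big(\len(N)-\len(M_n)\big):\ |N\sd M_n|\ge\delta n\right\},
\qquad \bar\eps(\delta):=\limsup_n\Eb\eps_n(\delta). \]
For the minimum spanning tree on the same points, the analogous quantity lies between two positive multiples of $\delta^2$ for small $\delta$ (\cite{MST}, Theorem 1). Matching behaves differently.

\begin{Theorem}
\label{T1}
For each $d\ge2$ there is a constant $C$ such that, for all sufficiently small $\delta>0$,
\[ \bar\eps(\delta)\le\frac{C\delta^2}{\log(1/\delta)} . \]
\end{Theorem}

\begin{Theorem}
\label{T2}
For each $d\ge4$ there is a constant $C$ such that, for all sufficiently small $\delta>0$,
\[ \bar\eps(\delta)\le\delta^{\alpha_d}\,\big(\log(1/\delta)\big)^C,\qquad\mbox{where }\ \alpha_d=3-\frac6{d+3}. \]
\end{Theorem}

For example $\alpha_4=15/7$, $\alpha_6=7/3$ and $\alpha_9=5/2$. The proofs also show that $\eps_n(\delta)$ obeys the same bounds with probability tending to $1$. The argument runs as follows.
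\begin{itemize}
\item We work on a torus whose side is a power of $1/\delta$. Section \ref{sec-opt} shows that cheap cycles rarely branch, and that they rarely touch the set on which two optimal matchings disagree.
\item Section \ref{sec-long} shows that long cycles are common. In any dimension, a point cannot be carried around a large square without flipping a long cycle. For $d\ge4$ we get more from the fact that four inserted points are joined in pairs by two alternating paths, with all three pairings equally likely.
\item Section \ref{sec-near} turns long cycles into near-optimal matchings. Cycles of moderate size can be flipped simultaneously. Very long ones may overlap, so we displace a sparse random set of points and let the optimization choose the cycles.
\item Section \ref{sec-proofs} chooses the parameters.
\end{itemize}

\section{Analysis of optimal matchings}
\label{sec-opt}

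\subsection{Notation}

Throughout, $m$ is a large integer and
\[ L=m^{100},\qquad \Lambda=\log L,\qquad m^{-20}\le\eta\le m^{-1},\qquad\lambda=\eta/m . \]
We work on the torus $\TT=(\mathbb R/L\mathbb Z)^d$, with distance $|x-y|$. Constants $c,C>0$ depend only on $d$ and may change from line to line. A quantity is {\em negligible} if it is $O(L^{-a})$ for every $a$. We write $F\lesssim F'$ if $F\le\Lambda^CF'$ for large $m$, up to a negligible additive error.

Let $X$ and $X'$ be Poisson processes of rate $1$ on $\TT$, conditioned to have an even and an odd number of points respectively. Conditioning multiplies probabilities by at most $3$. We write $Y+x$ and $Y-p$ for a configuration with a point added or removed. The Mecke equation (\cite{LP}, Theorem 4.1) gives
\begin{equation}
\label{mecke}
\Eb\sum_{x\in X}F(x,X)=\tanh(L^d)\int_\TT\Eb F(x,X'+x)\,dx ,
\end{equation}
and the same with $X$ and $X'$ interchanged and $\coth$ in place of $\tanh$. These factors differ from $1$ negligibly and we omit them.

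Points carry labels, which they keep when they move, and a matching is a set of pairs of labels. For an even configuration $Y$, let $M(Y)$ be the optimal matching. It is a.s.\ unique in all the configurations we use, because for $p\ne q$ the level sets of $x\mapsto|x-p|-|x-q|$ have measure zero. Call $N$ {\em $t$-optimal} if $\len(N)\le\len(M(Y))+t$. The {\em cost} of an alternating cycle is the change in length when it is flipped.

In $X'+x$, give the added point the label $z$. Its partner $w(x)$ is the point $p\in X'$ that minimizes
\[ f_p(x):=|x-p|+\len(M(X'-p)). \]
Define
\[ \CC(x,y):=M(X'+x)\sd M(X'+y). \]
This is empty or a single cycle through $z$, since a cycle avoiding $z$ could be flipped in both matchings, contradicting uniqueness. Moving $z$ changes the length of any matching by at most the distance moved, so flipping $\CC(x,y)$ in $M(X'+x)$ costs at most $2|x-y|$. For a vector $u$ with $|u|\le\eta$, our basic quantities are
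\[ k(u):=|\CC(0,u)|,\qquad \theta(u):=m^{-1}\Eb\min(k(u),m),\qquad\theta_0(u):=m^{-1}\Eb[k(u);\,k(u)<m]. \]

Let $G(Y)$ be the graph formed by the edges of all $2\eta$-optimal matchings of $Y$. It contains $M(Y)$, and $G(X'+x)$ contains $\CC(x,y)$ whenever $|x-y|\le\eta$. A {\em junction} is a vertex of degree at least $3$. A vertex is {\em clean} if there is no junction within graph distance $m$ of it. A path of at most $m$ edges that ends at a clean vertex never branches, so
\begin{equation}
\label{fewclean}
\mbox{each vertex is within graph distance $m$ of at most $2m+1$ clean vertices.}
\end{equation}

\subsection{Local geometry}

An edge of a nearly optimal matching cannot pass close to another point, unless that point has a very close neighbor.

\begin{Lemma}
\label{L-uncross}
Let $ab$ be an edge of a $t$-optimal matching of $Y$. Let $p\in Y\setminus\{a,b\}$ have no other point of $Y$ at distance less than $\sigma$, where $4t<\sigma\le1$. Then
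\[ |a-p|+|p-b|-|a-b|>\sigma/10 . \]
\end{Lemma}
{\bf Proof.} Suppose not, and let $q$ be the partner of $p$. Let $a',b',q'$ be the points at distance $\sigma$ from $p$ on the segments towards $a,b,q$. Since
\[ |a-b|\le|a-p|+|p-b|-2\sigma+|a'-b'|, \]
we have $|a'-b'|\ge1.9\sigma$. The squared distances between three points on a sphere of radius $\sigma$ sum to at most $9\sigma^2$. So one of $a',b'$, say $b'$, is within $1.65\sigma$ of $q'$, and therefore $|q-b|\le|q-p|+|p-b|-0.35\sigma$. Replacing $ab$ and $pq$ by $ap$ and $qb$ now shortens the matching by at least $0.25\sigma>t$, which is impossible. \qed

\medskip
Call a point {\em isolated} if no other point is at distance less than $1$ from it. Adding one point to a configuration destroys at most $3^d$ isolated points. We use Lemma \ref{L-uncross} through two consequences.
\begin{itemize}
\item[(U1)] Let $y$ lie on an edge of $G(Y)$, at distance at least $s\ge1$ from both ends. Then there is no isolated point within $\sqrt s/10$ of $y$.
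\item[(U2)] Let $p,q$ be neighbors of $x$ in $G(Y)$, with $|x-p|\le|x-q|\le R$ for some $R\ge1$. Suppose that no point other than $x$ is at distance less than $\sigma\le1$ from $p$, and that $\min(\sigma,|x-p|)>8\eta$. Then the unit vectors from $x$ towards $p$ and $q$ differ by at least $\sigma/(10R)$.
\end{itemize}
For (U1), such a point would make the left side in the lemma at most $(s/100)/(0.9s)<1/10$. For (U2), let $\varphi$ be the distance between the unit vectors. Comparing $p$ with the point at distance $|x-p|$ from $x$ on the segment $xq$ gives $|x-p|+|p-q|-|x-q|\le\varphi|x-p|$. By the lemma the left side exceeds $\min(\sigma,|x-p|)/10$.

From now on
\[ R=\Lambda^5,\qquad R'=\Lambda^{12},\qquad\kappa=\Lambda^{-40}. \]
Call a point {\em crowded} if another point lies within $\kappa$ of it. Some points of a configuration may be {\em marked}. The configuration $Y$ is {\em good} if
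\begin{itemize}
\item[(G1)] every edge of $G(Y)$ has length at most $R$;
\item[(G2)] every ball of radius $1$ contains at most $\Lambda^2$ points;
\item[(G3)] every ball of radius $R'$ contains at most $\Lambda^5$ points that are crowded or marked.
\end{itemize}

\begin{Lemma}
\label{L-good}
Take $X$ or $X'$, mark each point independently with probability at most $1/m$, and add at most four arbitrary points, marked or not, so that the total is even. The result is good except with negligible probability.
\end{Lemma}
{\bf Proof.} It suffices to treat the unconditioned Poisson process, and balls centered on a grid with slightly adjusted radii. Poisson tail bounds give (G2), and show that each ball of radius $R'$ has at most $\Lambda^2$ marked points. Except with probability $e^{-c\Lambda^{2d}}$, a given ball of radius $\Lambda^2/2$ contains more than $4\cdot3^d$ isolated points. So (G1) follows from (U1) applied at the midpoint of an edge.

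For the crowded points, take a grid of spacing between $\kappa$ and $2\kappa$. Call a grid point occupied if the ball of radius $2d\kappa$ around it contains two Poisson points. These events have probability at most $C\kappa^{2d}$ and split into $C$ independent families. In a ball of radius $2R'$ the expected number of occupied grid points is at most $C(R'\kappa)^d=o(1)$, so there are at most $C\Lambda^2$ of them except with negligible probability. By (G2) there are then at most $C\Lambda^4$ crowded points, and the added points contribute $O(\Lambda^2)$ more. \qed

\medskip
The number of points has Poisson tails, so configurations that are not good contribute negligibly to every expectation below. We shall assume goodness without further comment.

\subsection{Cheap cycles rarely branch}

Put $J=\eta^2$ if $d\ge3$, and $J=\eta^{4/3}$ if $d=2$.

\begin{Lemma}
\label{L-junction}
In $G(X'+x)$ we have $\Pb(z\mbox{ is a junction})\lesssim J$ and $\Pb(z\mbox{ is not clean})\lesssim mJ$.
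\end{Lemma}
{\bf Proof.} Fix $X'$ and three of its points $p_1,p_2,p_3$ at mutual distances at most $2R$. Let $\sigma$ be the minimum of $1$ and the distances from each $p_i$ to the other points of $X'$. Let $W$ be the set of $x$ within $R$ of all three for which all three are neighbors of $z$ in $G(X'+x)$. We claim that
\begin{equation}
\label{volW}
\mathrm{vol}(W)\lesssim\eta^d+\min(1,\eta^2\sigma^{-3}).
\end{equation}
This is trivial if $\sigma\le8\eta$. Otherwise discard the $x$ within $8\eta$ of some $p_i$, which have volume $O(\eta^d)$. At the remaining $x\in W$, (U2) shows that the unit vectors $\nabla f_{p_i}(x)$ are at mutual distances at least $\varphi=\sigma/(10R)$. They form a triangle of circumradius at most $1$, hence of area at least $\varphi^3/4$.

The map $F=(f_{p_2}-f_{p_1},\,f_{p_3}-f_{p_1})$ sends $W$ into $[-2\eta,2\eta]^2$. By the area bound, at each remaining point one of the minors $\partial F/\partial(x_i,x_j)$ has modulus at least $\varphi^3/(2d)$. Fix $i,j$ and the other coordinates. A preimage of a given value at which this minor is non-zero gives a nondegenerate solution $(x_i,x_j,t)$ of three quadratic equations
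\[ |x-p_1|^2=t^2,\qquad|x-p_2|^2=(t+a_2)^2,\qquad|x-p_3|^2=(t+a_3)^2 . \]
By B\'ezout's theorem there are at most $8$ of these. The area formula therefore bounds the relevant area in the $(x_i,x_j)$-plane by $C\eta^2\varphi^{-3}$. Integrating over the other coordinates proves (\ref{volW}).

For $0<s\le1$, the expected number of triples with $\sigma\le s$ is $\lesssim s^dL^d$. Summing (\ref{volW}) over dyadic ranges of $\sigma$, and using translation invariance,
\[ \Pb(z\mbox{ is a junction})\lesssim\eta^d+\max_{\eta\le s\le1}s^d\min(1,\eta^2s^{-3})\lesssim J . \]
A vertex that is not clean is a junction, or lies on a non-branching path of at most $m$ edges starting at one. Degrees are $\lesssim1$ by (G1) and (G2). So the second bound follows from the first by (\ref{mecke}). \qed

\subsection{Cheap cycles rarely touch a disagreement set}

We shall compare two configurations $X^0=Z+S^0$ and $X^1=Z+S^1$, in the following two cases.
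\begin{itemize}
\item[(A)] $Z=X$. One of $S^0,S^1$ is empty, and the other consists of two points independent of $X$, with a joint density.
\item[(B)] Each point of $X$ is marked with probability $1/m$. Then $Z$ is the set of unmarked points, $S^0$ is the set of marked points, and $S^1$ is $S^0$ translated by a fixed vector $u$.
\end{itemize}
In both cases we regard the points of $S^0$ as marked. Given $S^0$, $S^1$ and $|Z|$, the points of $Z$ are independent and uniform.

Let $V$ be the set of points of $X^0$ whose edge in $M(X^0)$ does not belong to $M(X^1)$. Call a point of $X^0$ {\em attached} if it is clean in $G(X^0)$, and is within graph distance $m$ of $V$, but is at distance more than $R'$ from $V$ in $\TT$.

\begin{Lemma}
\label{L-attach}
In both cases, for $1\le s\le\infty$,
\[ \Eb[\mbox{number of attached points};\,|V|\le s]\ \lesssim\ \eta m\,\Eb[\,|V|;\,|V|\le s]. \]
\end{Lemma}
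{\bf Proof.} Put $\varphi=\kappa/(10R)$. Call an ordered pair $(v,w)$ of points of $Z$ {\em loose} if
\begin{itemize}
\item $vw$ belongs to both $M(X^0)$ and $M(X^1)$, and $w$ is within $R'$ of $V$;
\item $v$ has another neighbor $p$ in $G(X^0)$, the lengths $|v-w|$ and $|v-p|$ lie in $[\kappa,R]$, and the unit vectors from $v$ towards $w$ and $p$ differ by at least $\varphi$.
\end{itemize}
A shortest path in $G(X^0)$ from an attached point to $V$ has more than $\Lambda^7$ edges, by (G1), and its inner vertices have degree $2$. Its last $\lfloor\Lambda^6\rfloor$ vertices before $V$ lie within $R'$ of its endpoint. By (G3), three consecutive ones among them are neither crowded nor marked. Let $v$ be the middle one. One of the other two is its partner $w$ in $M(X^0)$, and by (U2) the pair $(v,w)$ is loose. By (\ref{fewclean}), the number of attached points is at most $2m+1$ times the number of loose pairs.

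To count loose pairs, fix two labels $v,w$ in $Z$. Condition on all points except $v$, on the direction from $w$ to $v$, and on $t:=|v-w|\le R$. Then $t$ has density proportional to $t^{d-1}$. Decreasing $t$ by some amount shortens every matching containing $vw$ by exactly that amount, and shortens any other matching by at most that amount. So the values of $t$ at which $vw$ belongs to both optimal matchings form an interval from $0$ to some $t^*\le R$. On this interval both optimal matchings are constant. Since $v\notin V$, so is the event
\[ H=\{|V|\le s,\ w\mbox{ is within $R'$ of }V\}. \]

Suppose that $(v,w)$ is loose at $t$, and increase $t$ by $\tau=8\eta/\varphi^2$. For large $m$ we have $\tau\le\kappa\varphi^2/4$. The length of $M(X^0)$ increases by $\tau$. The length of a $2\eta$-optimal matching containing $vp$ increases by at most
\[ \tau(1-\varphi^2/2)+\tau^2/(2\kappa)\le\tau-3\eta . \]
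So the old matching is no longer optimal. Hence $t\ge t^*-\tau$, and also $t^*\ge\kappa$. Such values of $t$ carry at most a fraction $d\tau/\kappa\lesssim\eta$ of the probability of $(0,t^*)$.

Now sum over $v$ and $w$, noting that each $w$ has one partner. The expected number of loose pairs on $\{|V|\le s\}$ is $\lesssim\eta$ times the expected number of $w$ satisfying $H$. By (G2) the latter is $\lesssim\Eb[\,|V|;|V|\le s]$. \qed

\section{Moving one point can change many edges}
\label{sec-long}

\subsection{Carrying a point around a square}

The first bound must be free of logarithmic losses, so it does not use good configurations. Let $e_1,e_2$ be the first two coordinate vectors.

\begin{Proposition}
\label{P-loop}
There are constants $c_0>0$ and $\ell_0$ such that, for large $m$,
\[ \Pb(k(\eta e_1)\ge\ell)\ge c_0\eta/\ell,\qquad\ell_0\le\ell\le m . \]
\end{Proposition}
{\bf Proof.} Let $t\le L/10$ be a large multiple of $\eta$. Take a square of side $t$ in the $(e_1,e_2)$-plane, and let $\Gamma$ be the $4t/\eta$ equally spaced points on its boundary, corners included. We first show that, with probability at least $1/2$:
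\begin{quote}
$(*)$ any connected set that meets $\Gamma$, has diameter at least $t/10$, and is a union of edges taken from the matchings $M(X'+y)$, $y\in\Gamma$, uses at least $c_1t$ edges.
\end{quote}
Here $c_1>0$ is a constant. Tile $\TT$ by congruent cubes with side between $b$ and $2b$. Call a cube {\em poor} if it contains at most $3^d$ isolated points of $X'$. For the Poisson process these events have finite range of dependence, and their probability tends to $0$ as $b\to\infty$. The number of connected families of $j$ cubes containing a given cube is at most $C^j$, where cubes that share a corner count as adjacent. So we can fix $b$ such that, with probability at least $1-3e^{-j}$, fewer than half the cubes in each such family are poor.

A set as in $(*)$ meets a connected family of at least $ct$ cubes. By (U1) with $s=400db^2$, each edge meets at most $C$ cubes that are not poor. A union bound over $j\ge ct$ and over the $O(t)$ cubes meeting $\Gamma$ gives $(*)$.

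Assume $(*)$. Then $|w(y)-y|<t/10$ for all $y\in\Gamma$. Suppose, for a contradiction, that $|\CC(y,y')|<c_1t$ for all consecutive $y,y'\in\Gamma$. Then each of these cycles lies within $t/10$ of the corresponding $y$.

Let $y_0,y_1$ be opposite corners. Deleting $z$ from $\CC(y_0,y_1)$ leaves a path from $w(y_0)$ to $w(y_1)$. Now $\CC(y_0,y_1)$ is the sum modulo $2$ of the cycles $\CC(y,y')$ along either of the two routes from $y_0$ to $y_1$. So every edge of the path has length at most $t/5$, and every vertex of it is within $t/10$ of both routes. Such a vertex is within $3t/10$ of $y_0$ or of $y_1$. The path starts in the first of these two balls and ends in the second, but the balls are more than $t/5$ apart. This is a contradiction.

Thus with probability at least $1/2$ one of the $4t/\eta$ steps changes at least $c_1t$ edges. By symmetry the number changed in each step has the law of $k(\eta e_1)$. Hence $\Pb(k(\eta e_1)\ge c_1t)\ge\eta/(8t)$, and we take $t$ between $\ell/c_1$ and $\ell/c_1+1$. \qed

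\subsection{The pairing of four inserted points}

\begin{Proposition}
\label{P-pair}
Let $d\ge4$, let $B$ be a sufficiently large constant, and put
\[ r=(m^2\Lambda^B)^{1/(d-1)},\qquad\eta=\frac1{rm\Lambda^{2B}} . \]
For large $m$ there is a vector $u$ with $|u|\le\eta$ and $\theta(u)\ge\eta/(r\Lambda^B)$.
\end{Proposition}
{\bf Proof.} Suppose not. Below, the powers of $\Lambda$ hidden in $\lesssim$ do not depend on $B$.

Let $a_1,a_2,a_3,a_4$ be independent uniform points of $Q=[0,r]^d$, independent of $X$. By uniqueness of the optima,
\[ M(X)\sd M(X+a_1+a_2+a_3+a_4) \]
consists of two disjoint paths that join the four points in pairs. By exchangeability, $a_1$ is joined to $a_2$ with probability exactly $1/3$. We shall show that this happens with probability $1-o(1)$.

Let $\xi$ be independent and uniform in the ball of radius $\kappa$ about $0$. Move a point $z$ along the straight line from $y_0=a_3+\xi$ to $y_h=a_4$ in $h=\lceil2\sqrt d\,r/\eta\rceil$ equal steps, through positions $y_j$. Each step has length at most $\eta$. Put
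\[ N_j=M(X+a_3+y_j),\qquad N'_j=M(X+a_1+a_2+a_3+y_j), \]
\[ \CC_j=N_j\sd N_{j+1},\qquad\CC'_j=N'_j\sd N'_{j+1},\qquad\gamma=M(X)\sd M(X+a_1+a_2). \]
Thus $\gamma$ is a path from $a_1$ to $a_2$.

We use the following comparison. Let $y$ be uniform on $[-1,r+1]^d$ and independent of $X'$. By (\ref{mecke}), the law of $(X+a_3,y_0)$ has a density with respect to that of $(X',y)$, bounded by $C\kappa^{-d}$ times the number of points of $X'$ within $\kappa$ of $y$. By (G2) this is $\lesssim1$. So in upper bounds we may replace $(X+a_3,y_0)$ by $(X',y)$. For the same reason we may then replace $X'+a_1+a_2$ by $X'$, when the event does not refer to $a_1$ and $a_2$ individually. Both before and after the replacement, each $y_j$ has density at most $Cr^{-d}$.

We claim that each of the following six events has probability $1-o(1)$.

\medskip
(a) {\em $N_0$ and $N'_0$ are $M(X)$ and $M(X+a_1+a_2)$ with the edge $a_3z$ added.}

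Let $Y$ be $X$ or $X+a_1+a_2$. It is enough to show that $a_3z\in M(Y+a_3+y_0)$. If not, this matching contains edges $pa_3$ and $qz$ with $p,q\in Y$. Its length is at most $\len(M(Y))+\kappa$, and replacing these two edges by $pq$ gives a matching of $Y$. Hence
\[ |p-a_3|+|a_3-q|\le|p-q|+2\kappa , \]
and $|p-q|\le2R+1$ by (G1). So $a_3$ lies in a spheroid of volume at most $CR(R\kappa)^{(d-1)/2}$ determined by $p$ and $q$. By (G2), at most $Cr^dR^d\Lambda^4$ such spheroids meet $Q$. The probability is therefore at most $C\Lambda^4R^{d+1}(R\kappa)^{(d-1)/2}+o(1)=o(1)$.

\medskip
(b) {\em $\sum_j|\CC_j|<m$ and $\sum_j|\CC'_j|<m$.}

By the comparison and our supposition,
\[ \Eb\sum_j\min(|\CC_j|,m)\lesssim h\cdot m\eta/(r\Lambda^B)\lesssim m\Lambda^{-B}, \]
and likewise for $\CC'_j$. Apply Markov's inequality.

\medskip
(c) {\em $\gamma$ has at most $m$ edges.}

Indeed $\gamma$ has the same law as $M(X)\sd N_h$, which has at most $m$ edges on (a) and (b).

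\medskip
(d) {\em Every $y_j$ is at distance more than $R'$ from the vertices of $\gamma$.}

There is a deterministic set of $O(r)$ indices such that every $y_j$ is within $1$ of a position with one of these indices. The positions are independent of $\gamma$. So on (c) the probability of failure is $\lesssim r\cdot m\cdot r^{-d}\le1/m$.

\medskip
(e) {\em For every $j$, the point $z$ is clean in both $X+a_3+y_j$ and $X+a_1+a_2+a_3+y_j$.}

By the comparison and Lemma \ref{L-junction}, the probability of failure is $\lesssim hm\eta^2\lesssim\Lambda^{-2B}$.

\medskip
(f) {\em For every $j$ with $|N_j\sd N'_j|\le m$, the point $z$ is not attached when these two configurations are taken as $(X^0,X^1)$ in either order.}

Apply the comparison, the bound on the density of $y_j$, and (\ref{mecke}). The probability of failure at a given $j$ is $\lesssim r^{-d}$ times the expected number of attached points on $\{|V|\le m+1\}$ in case (A). By Lemma \ref{L-attach} this is $\lesssim r^{-d}\eta m^2$. The sum over $j$ is $\lesssim m^2r^{1-d}=\Lambda^{-B}$.

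\medskip
Assume (a)--(f). We show by induction that $N_j\sd N'_j=\gamma$ for all $j$, and that no $\CC_j$ shares a vertex with $\gamma$. By (a), $N_0\sd N'_0=\gamma$. Suppose that $N_j\sd N'_j=\gamma$. Each of $\CC_j,\CC'_j$ is empty or is a cycle through $z$ with fewer than $m$ edges, lying in the graph $G$ of its own configuration at step $j$. If it met $\gamma$, then by (d) and (e) the point $z$ would be attached, contrary to (c) and (f). So both cycles avoid $\gamma$.

Both are therefore alternating for $N_j$ and also for $N'_j$, and each has the same cost in the two matchings. With $z$ at $y_{j+1}$, the cycle $\CC_j$ is the unique cheapest modification of $N_j$, and $\CC'_j$ is the unique cheapest modification of $N'_j$. Hence $\CC_j=\CC'_j$, and $N_{j+1}\sd N'_{j+1}=\gamma$.

Finally, $M(X)\sd N_h$ is the sum modulo $2$ of the edge $a_3z$ and the cycles $\CC_j$, so it has no vertex in common with $\gamma$. Thus $\gamma$ is a component of $M(X)\sd N'_h=(M(X)\sd N_h)\sd\gamma$. So $a_1$ is joined to $a_2$ with probability $1-o(1)$, a contradiction. \qed

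\section{Construction of near-optimal matchings}
\label{sec-near}

Say that $(\delta_0,\lambda_0)$ is {\em attained} if there is a perfect matching $N$ of $X$, possibly depending on extra randomness, such that
\[ \Eb|N\sd M(X)|\ge\delta_0L^d,\qquad\Eb\big[\len(N)-\len(M(X))\big]\le\lambda_0\,\Eb|N\sd M(X)| . \]
In the next two sections $u$ is a fixed vector with $|u|\le\eta$, and we write $k,\theta,\theta_0$ for $k(u),\theta(u),\theta_0(u)$. Recall that $\lambda=\eta/m$.

\subsection{Cycles of moderate size}

If $y$ is on the segment $[0,u]$, then $w(y)$ is a neighbor of $z$ in $G(X'+0)$. So
\begin{equation}
\label{twovalues}
\mbox{if $z$ is not a junction of $G(X'+0)$, then $w(\cdot)$ takes at most two values on $[0,u]$.}
\end{equation}

\begin{Proposition}
\label{P-pack}
There is a constant $C$ such that $(\theta_0-\Lambda^CmJ,\ 2\lambda)$ is attained for large $m$.
\end{Proposition}
{\bf Proof.} Call a point {\em cheap} if it lies on an alternating cycle $\CC$ of the optimal matching with $|\CC|<m$ and cost at most $2\lambda|\CC|$.

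Suppose that $0<k<m$ and that $z$ is not a junction of $G(X'+0)$. Put $p=w(0)$ and $q=w(u)$. The function $s\mapsto f_q(su)-f_p(su)$ is $2\eta$-Lipschitz and vanishes somewhere in $[0,1]$. So its modulus is at most $2\eta k/m=2\lambda k$ on a set of $s\in[0,1]$ of measure at least $k/m$. For such $s$, (\ref{twovalues}) shows that $\CC(0,u)$ is alternating for $M(X'+su)$ and has cost equal to this modulus. So $z$ is cheap in $X'+su$. Integrating over $s$, and using translation invariance and Lemma \ref{L-junction}, we get
\[ \Pb(z\mbox{ is cheap and clean in }X'+0)\ge\theta_0-\Lambda^CmJ . \]

The cycle of a cheap point costs at most $2\eta$, so it lies in $G(X)$. If the point is also clean, the cycle is a whole component of $G(X)$. Any two such cycles are thus equal or disjoint. Flip all of them and apply (\ref{mecke}). \qed

\subsection{Cycles of arbitrary size}
\label{sec-noise}

The next result covers cycles with any number of edges, at the price of logarithmic factors.

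\begin{Proposition}
\label{P-noise}
There is a constant $C_1$ such that, for large $m$, if $mJ\le\Lambda^{-C_1}\theta$ then $(\Lambda^{-C_1}\theta,\ \Lambda^{C_1}\lambda)$ is attained.
\end{Proposition}
{\bf Proof.} Use case (B): mark each point of $X^0=X$ with probability $1/m$, and form $X^1$ by moving the marked points by $u$. Put $U=M(X^0)\sd M(X^1)$. Its vertex set is $V$, and we write $\Eb|V|=DL^d$. Flipping a cycle of $U$ back cannot shorten $M(X^1)$. Hence
\begin{equation}
\label{costU}
\mbox{in $X$, each cycle of $U$ costs at most $2\eta$ times its number of marked points.}
\end{equation}

For $z\in X$, let $\CC_z$ be the cycle, possibly empty, by which $M(X)$ changes when $z$ alone is moved by $u$. Let $\arc(z)$ consist of $z$ and the vertices within $m$ steps of $z$ along $\CC_z$. For marked $z$, let $X_z$ be the marked configuration obtained from $X$ by moving $z$ by $u$ and removing its mark. Define $U_z$ from $X_z$ as $U$ was defined from $X$. The configuration $X^1$ is the same for $X$ and for $X_z$, and so
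\begin{equation}
\label{UCU}
U=\CC_z\sd U_z .
\end{equation}
Call a marked point $z$ {\em regular} if it is clean in both $X$ and $X_z$, and $\arc(z)$ contains no vertex of $U_z$. Otherwise call it {\em irregular}.

\medskip
{\em Step 1: irregular points are rare.} Apply (\ref{mecke}) once to the marked point $z$ of $X$, and once to the unmarked point $z$ of $X_z$. This shows that the expected number of marked $z$ for which $(z,X_z)$ has a given property is $1/(m-1)$ times the expected number of unmarked $z$ for which $(z,X)$ has it.

Suppose that $z$ is clean in $X_z$ and that $\arc(z)$ meets $U_z$. Since $\CC_z\subseteq G(X_z)$, in the configuration $X_z$ the point $z$ is either attached or within $R'$ of the disagreement set. By Lemma \ref{L-attach} and (G2), the expected number of points of $X$ of these two kinds is $\lesssim(\eta m+1)DL^d\lesssim DL^d$. Adding the points that are not clean, by Lemma \ref{L-junction},
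\begin{equation}
\label{irreg}
\Eb[\mbox{number of irregular marked points}]\lesssim(D+mJ)L^d/m .
\end{equation}

\medskip
{\em Step 2: $U$ is large.} Let $z$ be regular. By (\ref{UCU}), if $\CC_z$ is empty then $z\notin V$. Otherwise $\arc(z)\subseteq V$, and $\arc(z)$ has at least $\min(|\CC_z|,m)$ vertices.

The graph $G(X)$ does not depend on the marks. By (\ref{fewclean}), the number of marked clean points within graph distance $m$ of a given vertex is dominated by a Binomial$(2m+1,1/m)$ variable. So, except with negligible probability, no vertex lies in the arcs of more than $\Lambda^2$ regular points. Then
\[ \sum_{z\ \mathrm{regular}}\min(|\CC_z|,m)\le\Lambda^2|V| . \]
The same sum over all marked points has mean $\theta L^d$. With (\ref{irreg}) this gives $\theta\lesssim D+mJ$. If $C_1$ is large enough, the hypothesis now yields
\begin{equation}
\label{Dtheta}
mJ\le\theta\lesssim D ,
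\end{equation}
where the implied power of $\Lambda$ does not depend on $C_1$.

\medskip
{\em Step 3: discarding short cycles.} If $\theta_0>D/2$, then $\theta\lesssim\theta_0$, and Proposition \ref{P-pack} gives the result for large $C_1$. So suppose that $\theta_0\le D/2$.

If $z$ is regular and $0<|\CC_z|<m$, then $\arc(z)$ is all of $\CC_z$, and by (\ref{UCU}) $\CC_z$ is one of the cycles of $U$. These cycles have at most $\theta_0L^d$ edges in expectation. Obtain $N$ from $M(X)$ by flipping all the {\em other} cycles of $U$. Then
\[ \Eb|N\sd M(X)|\ge DL^d/2 . \]
A marked point on a flipped cycle is irregular or has $|\CC_z|\ge m$. Now $\Pb(k\ge m)\le\theta$, so by (\ref{irreg}) and (\ref{Dtheta}) the expected number of such points is $\lesssim DL^d/m$. By (\ref{costU}) the expected extra length of $N$ is $\lesssim\lambda DL^d$. Together with (\ref{Dtheta}) this proves the proposition. \qed

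\subsection{From the torus to the cube}

We use the classical fact \cite{Few} that any $j$ points in a cube of side $a$ have a tour of length at most $Caj^{1-1/d}$. In particular all of them, or all but one, can be matched within this length.

\begin{Lemma}
\label{L-paste}
Let $m$ be large and let $(\delta_0,\lambda_0)$ be attained, with $\lambda_0\le1$. If $m^{-25}\le\delta\le\delta_0/20$, then
\[ \bar\eps(\delta)\le C(\lambda_0\delta+m^{-25}), \]
and $\eps_n(\delta)$ obeys the same bound with probability tending to $1$.
\end{Lemma}
{\bf Proof.} Keep $L$ fixed and let $n\to\infty$. The estimates below hold with probability tending to $1$, by the law of large numbers. Couple the $n$ points with a rate $1$ Poisson process $\Pi$ so that the two sets differ in $o(n)$ points. Tile all but $o(n)$ of the volume of the cube by blocks of side $L$, and regard each block $\beta$ as a torus.

Let $M_\beta$ be the optimal matching of $\Pi\cap\beta$ on this torus, leaving one point out if their number is odd. In the even blocks we also have the matching $N_\beta$ given by the hypothesis. Select even blocks independently, with a probability chosen so that the mean of $|N_\beta\sd M_\beta|$, counted as zero for blocks not selected, is $4\delta L^d$ per block. This is possible because $\delta\le\delta_0/20$. Let $N^0$ be the union of the $M_\beta$. Let $N^1$ use $N_\beta$ in the selected blocks and $M_\beta$ in the others. In torus lengths,
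\[ |N^0\sd N^1|=(4\delta+o(1))n,\qquad\len(N^1)\le\len(N^0)+(4\lambda_0\delta+o(1))n . \]

Each of $N^0$, $N^1$ and $M_n$ has length at most $Cn$, and so has at most $CnL^{-1/2}$ edges longer than $\sqrt L$. Also at most $CnL^{-1/2}$ points lie within $\sqrt L$ of the boundary of a block. Hence $N^0$ and $N^1$ have at most $CnL^{-1/2}$ edges that wrap around a torus, and $M_n$ has at most $CnL^{-1/2}$ edges that do not lie within one block.

Delete from $N^0$ and $N^1$ the edges that wrap around, and those with an end that is not one of the $n$ points. Complete each to a perfect matching of the $n$ points. This adds length at most
\[ Cn^{1/d}(nL^{-1/2})^{1-1/d}\le CnL^{-1/4}. \]
Conversely, keep the edges of $M_n$ that join two points of $\Pi$ in the same block, and complete the matching within each block. By concavity of $j\mapsto j^{1-1/d}$, this shows that
\[ \sum_\beta\len(M_\beta)\le\len(M_n)+CnL^{-1/4}. \]

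Both completed matchings are therefore within $Cn(\lambda_0\delta+L^{-1/4})$ of the optimal length, and $L^{-1/4}=m^{-25}$. They differ from each other in at least $3\delta n$ edges, so one of them differs from $M_n$ in at least $\delta n$ edges. This is the bound in probability.

A tour of length at most $Cn$ splits into two disjoint perfect matchings, one of which differs from $M_n$ at half the points or more. So $\eps_n(\delta)\le C$ always, and the bound on $\bar\eps(\delta)$ follows. \qed

\section{Proofs of the theorems}
\label{sec-proofs}

\subsection{Proof of Theorem \ref{T2}}

Fix a constant $B\ge C_1$ large enough for Proposition \ref{P-pair}, and take $r$, $\eta$ and $u$ from that proposition. Then
\[ mJ=m\eta^2=\frac{\eta}{r\Lambda^{2B}}\le\Lambda^{-C_1}\theta(u), \]
so Proposition \ref{P-noise} applies. Up to powers of $\Lambda$, we have
\[ \eta/r\approx r^{-2}m^{-1}\approx m^{-(d+3)/(d-1)},\qquad\lambda\approx r^{-1}m^{-2}\approx m^{-2d/(d-1)} . \]
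Hence there is a constant $C$ such that, for all large $m$, the pair
\[ \delta_0=\Lambda^{-C}m^{-(d+3)/(d-1)},\qquad\lambda_0=\Lambda^Cm^{-2d/(d-1)} \]
is attained. Given a small $\delta$, take the largest $m$ for which $\delta_0\ge20\delta$. Then $\delta\ge m^{-3}$, and $\lambda_0\le\delta^{2d/(d+3)}(\log(1/\delta))^{C}$ with a new constant $C$. Lemma \ref{L-paste} gives the theorem, because $1+2d/(d+3)=\alpha_d$. \qed

\subsection{Proof of Theorem \ref{T1}}

Given a small $\delta$, put
\[ m=\lfloor\delta^{-1/10}\rfloor,\qquad\lambda=\frac{200\,\delta}{c_0\log m},\qquad\eta=\lambda m,\qquad u=\eta e_1 , \]
with $c_0$ from Proposition \ref{P-loop}. Then $\eta\le m^{-9}$, so $J\le\eta^{4/3}\le\eta m^{-3}$ and $mJ\le m^{-11}$. By Lemma \ref{L-paste} it suffices to show that $(20\delta,2\lambda)$ is attained. There are two cases.

\medskip
{\em Case 1: $\Pb(k(u)\ge m)\le\eta m^{-1/4}$.} By Proposition \ref{P-loop},
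\[ m\theta_0(u)=\sum_{\ell\ge1}\Pb(\ell\le k(u)<m)\ge\sum_{\ell_0\le\ell\le m^{1/4}}\Big(\frac{c_0\eta}{\ell}-\eta m^{-1/4}\Big)\ge\frac{c_0}{5}\,\eta\log m . \]
So $\theta_0(u)\ge40\delta$, and Proposition \ref{P-pack} gives the claim.

\medskip
{\em Case 2: $\Pb(k(u)\ge m)>\eta m^{-1/4}$.} Divide the segment $[0,u]$ into $g=\lfloor\sqrt m\rfloor$ equal steps. By (\ref{twovalues}), if $z$ is not a junction of $G(X'+0)$ then one of these steps flips the same cycle as the whole displacement. So by Lemma \ref{L-junction},
\[ g\,\Pb(k(u/g)\ge m)\ge\eta m^{-1/4}-\Lambda^CJ\ge\tfrac12\eta m^{-1/4}. \]
Hence $\theta(u/g)\ge\frac12\lambda m^{1/4}\ge m^{-10}$. Proposition \ref{P-noise} now applies with $\eta/g$ in place of $\eta$. It shows that
\[ \big(\tfrac12\Lambda^{-C_1}\lambda m^{1/4},\ \Lambda^{C_1}\lambda/g\big) \]
is attained. For small $\delta$ the first entry exceeds $20\delta$ and the second is less than $\lambda$. \qed

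\section{Final remarks}

\subsection{What remains open}

Our results are upper bounds on $\bar\eps(\delta)$, and so they do not determine the exponent. We have not proved a lower bound, nor that an exponent exists. For $d=2$ and $d=3$ we exclude the quadratic law only by a logarithmic factor. Dimension $3$ is the borderline for Proposition \ref{P-pair}, since there $r$ would be of order $m$.

The missing step for the cubic upper bound can be isolated. Let $d\ge3$, and suppose that for each large $B$, with $\eta=1/(m\Lambda^B)$, one could find $u$ with $\theta(u)\ge\eta\Lambda^{-C}$, where $C$ does not depend on $B$. Then Proposition \ref{P-noise} and Lemma \ref{L-paste} would give $\bar\eps(\delta)\le\delta^3$ up to a logarithmic factor. This hypothesis says roughly that a non-vanishing fraction of all flips are macroscopic. We would expect it only in high dimension, in view of the planar simulations in \cite{Car}.

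\subsection{The role of parity}

Both arguments of section \ref{sec-long} use the fact that an extra point cannot be absorbed locally by a perfect matching: it must be joined by an alternating path to another extra point, however distant. Every point of the configuration can be regarded as such an extra point. A spanning tree has no such constraint, which suggests why the two problems differ although both are solvable in polynomial time. This agrees with the suggestion in \cite{DP} that the exponent $2$ reflects local changes of bounded size. A tour can also absorb a new point locally, so the Euclidean traveling salesman problem will need a different idea.

\end{document}
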